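\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle_t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of the asymptotic expansion of discrete Laplacian determinants on lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenblatt expanded the log-determinant of the discrete Dirichlet Laplacian on a lattice polygonal domain dilated by $L$, possibly with $\pm1$ monodromy, up to a constant term containing the zeta-regularized determinant. We give a short proof based on counting translates of closed walks, the min-max principle, and interpolation of a quadratic polynomial at three points. The error term improves from $\cO(L^{-2/7}(\log L)^{23/14})$ to $\cO(L^{-1}(\log L)^2)$.
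\end{abstract}

\section{Introduction}

Let $\Pi\subset\R^2$ be a bounded connected open set, bounded by finitely many disjoint simple polygons with vertices in $\Z^2$. For a positive integer $L$, consider the graph whose vertices are the $N_L$ points of $L\Pi\cap\Z^2$ and whose edges are the closed unit segments between them that lie in $L\Pi$. Given a finite set $\Sigma\subset\R^2\setminus\Pi$, possibly empty, attach signs $\rho_{xy}=\rho_{yx}$ to the edges. We require their product along a closed walk to be $-1$ exactly when the total winding number of the walk about the points of $L\Sigma$ is odd. The discrete Dirichlet Laplacian with this monodromy is the positive definite matrix
\begin{equation}
 \wt\Delta_{L\Pi,L\Sigma}f(x)=4f(x)-\sum_{y\sim x}\rho_{xy}f(y).
\end{equation}
Any other connection with the same monodromy gives a conjugate matrix. The continuum counterpart $\Delta_{\Pi,\Sigma}$ acts on odd functions on a double cover of $\Pi$, and is defined in Section~\ref{sec:zeta}.

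We write $e$ for a side of $\Pi$ and $|e|$ for its length. We write $v$ for a corner, $\theta_v\in(0,2\pi)$ for its interior angle, and $W_v$ for the infinite wedge which coincides with $\Pi$ near $v$. Our purpose is to prove the following.

\begin{theorem}\label{thm:main}
As $L\to\infty$,
\begin{equation}\label{eq:main}
\begin{split}
 \log\det\wt\Delta_{L\Pi,L\Sigma}={}&\alpha_0N_L+L\sum_e\alpha_1(e)|e|+\sum_v\alpha_2(v)\\
 &+\alpha_3(\Pi)\log L+\alpha_4(\Pi,\Sigma)+\cO\Big(\frac{(\log L)^2}{L}\Big),
\end{split}
\end{equation}
where
\begin{enumerate}
\item $\alpha_0=4G/\pi$, with $G$ Catalan's constant;
\item $\alpha_1(e)$ is a function of the slope of $e$ alone;
\item $\alpha_2(v)$ is a function of the opening angle and orientation of $W_v$ alone, and is invariant under the isometries of $\Z^2$;
\item $\alpha_3(\Pi)=-\sum_v(\pi^2-\theta_v^2)/(12\pi\theta_v)$;
\item $\alpha_4(\Pi,\Sigma)$ is the logarithm of the zeta-regularized determinant of $\Delta_{\Pi,\Sigma}$.
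\end{enumerate}
\end{theorem}

This is Theorem~1 of Greenblatt \cite{Gre}, with a smaller error term. The statement there omits the minus sign in $\alpha_3$. That sign is needed: for a square the logarithmic term is $-\frac12\log L$ \cite{DD}, and the formulas of \cite{Fin,IK} have the same sign as ours.

\medskip

Duplantier and David \cite{DD} treated rectangles by diagonalization. Kenyon \cite{Ken} treated simply connected rectilinear domains using dimers. Finski \cite{Fin} identified the zeta-regularized determinant for square-tiled surfaces, up to corner and cone contributions of size $o(\log L)$. His argument includes a variational proof that individual eigenvalues converge.

The closest works are \cite{Gre} and that of Izyurov and Khristoforov \cite{IK}. The latter allows more general lattices and boundary conditions, but only sides along lines of symmetry of the lattice. Both follow \cite{CJK} in writing the log-determinant as an integral of the heat trace, as we do. Both then compare discrete and continuum heat kernels, in the domain and also in half-planes and wedges, using a strong coupling of random walk with Brownian motion. In \cite{Gre} this is combined with Beurling-type boundary estimates and a Feynman--Kac formula on the double cover.

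\medskip

None of these comparisons of kernels is needed here. After the definitions in Section~\ref{sec:zeta}, we show in Section~\ref{sec:short} that for times $t\ll L^2$ the discrete heat trace is a quadratic polynomial in $L$, up to an exponentially small error. In Section~\ref{sec:long} we use the min-max principle to show that for $t\ge L^{3/2}$ it is within $\cO(L/t)$ of the continuum trace. The two ranges overlap, and a quadratic is determined by three values. In Section~\ref{sec:match} this yields all the control we need on the coefficients of the polynomial, as well as the small-time expansion of the continuum trace. Section~\ref{sec:end} assembles the proof.

The first two steps adapt classical ideas. Counting the translates of a closed walk which fit in a region goes back to Kac's proof of Szeg\H{o}'s theorem \cite{Kac54}; see \cite{Wid} for polytopes and \cite{Pfi} for three-term expansions on polygons with smooth symbols. The division into bulk, side and corner terms is that of \cite{Kac66}, also used in \cite{Gre,IK}. Comparing eigenvalues by piecewise linear interpolation and by averaging over cells is the method of Courant \cite{Cou} and Weinberger \cite{Wei}. The simplification comes from the third step, which takes the place of any asymptotic analysis in half-planes and wedges.

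\medskip

Two comments on the scope of the argument are in order.
\begin{enumerate}
\item Beyond textbook facts, the only result quoted is the classical value \eqref{eq:a2} of the constant in the heat trace of a planar polygon, which \cite{Gre} also quotes. It serves only to evaluate the coefficient of $\log L$.
\item We obtain convergent formulas for $\alpha_0$, $\alpha_1$ and $\sum_v\alpha_2(v)$. The individual values $\alpha_2(v)$ are then chosen, once and for all polygons, by linear algebra, whereas \cite{Gre} gives a series for each. These values are not determined by \eqref{eq:main}. If $\beta_-$ and $\beta_+$ are the directions of the sides entering and leaving $v$, with $\Pi$ on the left, one can add $\sin4\beta_+-\sin4\beta_-$ to $\alpha_2(v)$ without changing any sum.
\end{enumerate}

\section{Heat traces and the two determinants}\label{sec:zeta}

Throughout, $C$ and $c$ are positive constants which may depend on $\Pi$ and $\Sigma$, but not on $L$ or $t$.

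Let $\wt\Theta_L(t)=\Tr\exp(-t\wt\Delta_{L\Pi,L\Sigma})$. Frullani's integral
$\log\mu=\int_0^\infty(e^{-t}-e^{-\mu t})\dd t/t$, applied to each eigenvalue, gives
\begin{equation}\label{eq:frullani}
 \log\det\wt\Delta_{L\Pi,L\Sigma}=\int_0^\infty\big(N_Le^{-t}-\wt\Theta_L(t)\big)\frac{\dd t}{t}.
\end{equation}

The winding number of a closed curve in $\Pi$ is constant on each component of $\R^2\setminus\Pi$, and each component has interior points. We may therefore assume $\Sigma\cap\overline\Pi=\emptyset$. Take the double cover of $\R^2\setminus\Sigma$ in which a closed curve lifts to a closed curve exactly when its total winding number is even, and let $\widehat\Pi$ be the preimage of $\Pi$. For $\Sigma=\emptyset$ this is two copies of $\Pi$.

The Dirichlet Laplacian on $\widehat\Pi$ is the operator with quadratic form $\int|\nabla u|^2$ on $H^1_0(\widehat\Pi)$. Its spectrum is discrete and positive. Its restriction to functions which are odd under exchange of the sheets is $\Delta_{\Pi,\Sigma}$, and its restriction to even functions is the ordinary Dirichlet Laplacian of $\Pi$. Put
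\[
 \Theta(s)=\Tr e^{-s\Delta_{\Pi,\Sigma}},\qquad \zeta(z)=\Tr\Delta_{\Pi,\Sigma}^{-z}\quad(\operatorname{Re}z>1).
\]
By definition $\alpha_4(\Pi,\Sigma)=-\zeta'(0)$, after analytic continuation. The continuation rests on the next lemma. We prove it in Section~\ref{sec:match}, and it is not used in Sections~\ref{sec:short} and~\ref{sec:long}.

\begin{lemma}\label{lem:cont}
There is a polynomial $A(y)=a_0y^2+a_1y+a_2$, independent of $\Sigma$, such that $|\Theta(y^{-2})-A(y)|\le Ce^{-cy}$ for all $y>0$.
\end{lemma}

For $\Sigma=\emptyset$ it is known \cite{Kac66,MS,BS} that, as $s\to0$,
\[
 \Theta(s)=\frac{|\Pi|}{4\pi s}-\frac{|\partial\Pi|}{8\sqrt{\pi s}}+\sum_va(\theta_v)+o(1),
 \qquad a(\theta):=\frac{\pi^2-\theta^2}{24\pi\theta};
\]
reflex angles and holes are covered by \cite{BS}. Hence, for every $\Sigma$,
\begin{equation}\label{eq:a2}
 a_2=\sum_va(\theta_v)=-\tfrac12\alpha_3(\Pi).
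\end{equation}

By Lemma~\ref{lem:cont}, the function
\begin{equation}\label{eq:F}
 F(s):=\Theta(s)-A(s^{-1/2})+a_2(1-e^{-s})
\end{equation}
is $\cO(s)$ at $0$. It is also $\cO(s^{-1/2})$ at infinity, where $\Theta$ decays exponentially. For $\operatorname{Re}z>1$,
\[
 \Gamma(z)\big(\zeta(z)-a_2\big)=\int_0^1s^{z-1}F(s)\dd s+\frac{a_0}{z-1}+\frac{a_1}{z-\frac12}
 +\int_1^\infty s^{z-1}\big(\Theta(s)-a_2e^{-s}\big)\dd s .
\]
The right side is meromorphic for $\operatorname{Re}z>-1$, and equals $\int_0^\infty s^{z-1}F(s)\dd s$ when $|\operatorname{Re}z|<\frac12$. Since $1/\Gamma(z)=z+\cO(z^2)$,
\begin{equation}\label{eq:alpha4}
 \alpha_4(\Pi,\Sigma)=-\int_0^\infty F(s)\frac{\dd s}{s}.
\end{equation}

\section{Short time: counting translates of closed walks}\label{sec:short}

Let $\gamma$ range over the closed nearest-neighbour walks in $\Z^2$ starting at $0$, regarded as polygonal curves. Write $|\gamma|\ge0$ for the number of steps and $r(\gamma)=\max_{y\in\gamma}|y|$. For a function $\varphi$ of $\gamma$, set
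\[
 \av{\varphi}=\sum_\gamma w_t(\gamma)\varphi(\gamma),\qquad w_t(\gamma)=e^{-4t}\frac{t^{|\gamma|}}{|\gamma|!}.
\]
Let $n_L(\gamma)$ be the number of $x\in\Z^2$ with $x+\gamma\subset L\Pi$, each counted with the monodromy sign of $x+\gamma$. Expanding the exponential in powers of $4-\wt\Delta_{L\Pi,L\Sigma}$ gives
\begin{equation}\label{eq:walks}
 \wt\Theta_L(t)=\av{n_L}.
\end{equation}

For a side $e$ with inward unit normal $\nu_e$, let $h_e(\gamma)=\max_{y\in\gamma}(-y\cdot\nu_e)$, so that $0\le h_e\le r$. By a \emph{wedge} we mean an open infinite sector with apex in $\Z^2$ and sides of rational slope.

\begin{lemma}\label{lem:count}
To each wedge $W$ one can assign a function $q_W(\gamma)$, with $|q_W|\le C_Wr^2$, such that the following holds. For each $\Pi$ and $\Sigma$ there is $\kappa>0$ such that
\begin{equation}\label{eq:count}
 n_L(\gamma)=N_L-L\sum_e|e|\,h_e(\gamma)+\sum_vq_{W_v}(\gamma)\qquad\text{whenever }r(\gamma)\le\kappa L.
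\end{equation}
The value $q_W(\gamma)$ is unchanged if an isometry of $\Z^2$ is applied to $W$ and its linear part to $\gamma$.
\end{lemma}

\begin{proof}
Fix $\gamma$ and write $r=r(\gamma)$. If $r=0$ we take $q_W=0$, so assume $r\ge1$. For an open set $U$ let
\[
 g_U(x)=\ind\{x\in U,\ x+\gamma\not\subset U\}.
\]
If $\kappa<\dist(\Sigma,\Pi)$, no translate of $\gamma$ inside $L\Pi$ winds about a point of $L\Sigma$. Thus $n_L(\gamma)=N_L-\sum_{x\in\Z^2}g_{L\Pi}(x)$.

Let $U$ be $L\Pi$ or a wedge. For a side $e$ of $U$, let $H_e$ be the open half-plane on the inner side of the line through $e$. Let $\omega_e(x)$ be $1$, $\frac12$ or $0$ according as the orthogonal projection of $x$ on that line is interior to $e$, an endpoint of $e$, or outside $e$. Define
\[
 D_U=\sum_{e\text{ side of }U}\omega_e\,g_{H_e}-g_U .
\]

\emph{Sides.} Let $e$ be a side of $L\Pi$ and $\tau$ a primitive lattice vector parallel to it. The lattice points of $H_e$ lie on lines parallel to $e$ at heights $j/|\tau|$, $j\ge1$. The number $|\tau|h_e$ is an integer, and $g_{H_e}=1$ on exactly the first $|\tau|h_e$ of these lines. On each line the lattice points are $|\tau|$ apart, and $|e|$ is a multiple of $|\tau|$, so $\omega_e$ sums to $|e|/|\tau|$. Therefore $\sum_x\omega_e(x)g_{H_e}(x)=|e|\,h_e$. These terms give the first sum in \eqref{eq:count}, and it remains to evaluate $\sum_xD_{L\Pi}(x)$.

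\emph{Corners.} Let $B$ be the closed disc of radius $r$ about $x$. The term $\omega_eg_{H_e}(x)$ vanishes unless $B$ meets $e$, and $g_U(x)$ vanishes unless $B$ meets $\partial U$. If $B$ meets exactly one side $e$, then $U\cap B=H_e\cap B$ and $\omega_e(x)=1$. So $D_U(x)=0$ unless $B$ meets two sides.

For a wedge $W$, this forces $x$ to lie within $Kr$ of the apex, where $K$ depends only on the angle. Hence
\[
 q_W(\gamma):=\sum_{x\in\Z^2}D_W(x)
\]
is a finite sum of size $\cO(r^2)$, and it has the stated invariance.

Now take $K$ valid for all the wedges of $\Pi$. Choose $\kappa$ so small that, for $r\le\kappa L$, no disc of radius $r$ meets two non-adjacent sides of $L\Pi$. Require also that the discs of radius $(K+1)r$ about the corners are disjoint, and that each meets only the two sides at its centre. Then $D_{L\Pi}$ vanishes farther than $Kr$ from the corners. Within $Kr$ of a corner it equals $D_W$, for $W$ the wedge at that corner. Thus $\sum_xD_{L\Pi}(x)=\sum_vq_{W_v}(\gamma)$.
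\end{proof}

The remaining walks have little weight.

\begin{lemma}\label{lem:tail}
For $t\ge1$ and $R\ge0$, we have $\av{\ind\{r\ge R\}}\le Ct^{-1}e^{-R/(2\sqrt t)}$.
\end{lemma}

\begin{proof}
Let $S$ be the walk on $\Z^2$, started at $0$, which jumps to each neighbour at rate one. Then $w_t(\gamma)$ is the probability that its steps up to time $t$ trace out $\gamma$. Put $\phi(\xi)=4-2\cos\xi_1-2\cos\xi_2$, which is at least $c|\xi|^2$ on $[-\pi,\pi]^2$. By Fourier inversion, for all $t>0$ and $x\in\Z^2$,
\begin{equation}\label{eq:fourier}
 \mathbb P(S_t=x)\le\av{1}=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}e^{-t\phi(\xi)}\dd\xi\le\frac Ct .
\end{equation}
Each coordinate $S^i$ is a martingale, and for $t\ge1$
\[
 \mathbb E\exp(\pm S^i_t/\sqrt t)=\exp\big(2t(\cosh t^{-1/2}-1)\big)\le e^2 .
\]
Doob's inequality gives $\mathbb P(\max_{s\le t}|S_s|\ge R)\le4e^2e^{-R/(2\sqrt t)}$.

A walk which reaches distance $R$ and returns to $0$ at time $t$ reaches that distance during $[0,t/2]$ or during $[t/2,t]$. By time reversal these two events are equally likely. Bound the first by the Markov property at time $t/2$, using \eqref{eq:fourier} for the return.
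\end{proof}

Since $w_t(\gamma)\le e^4t\,w_1(\gamma)$ for $t\le1$ and $|\gamma|\ge1$, Lemma~\ref{lem:tail} also gives
\begin{equation}\label{eq:h}
 0\le\av{h_e}\le\av{r}\le C\min(t,t^{-1/2})\qquad(t>0).
\end{equation}

We now average the right side of \eqref{eq:count} over \emph{all} $\gamma$, defining
\begin{equation}\label{eq:P}
 P_t(L)=N_L\av{1}-L\sum_e|e|\av{h_e}+\sum_v\av{q_{W_v}} .
\end{equation}
By Pick's theorem $N_L$ is a quadratic polynomial in $L$. Hence so is $P_t(L)$, for each $t$, and we allow its argument to be real. It does not involve $\Sigma$.

\begin{lemma}\label{lem:short}
For all $L\ge1$,
\[
 |\wt\Theta_L(t)-P_t(L)|\le
 \begin{cases}Ce^{-cL/\sqrt t},&t\ge1,\\ Cte^{-cL},&t\le1.\end{cases}
\]
\end{lemma}

\begin{proof}
When $r>\kappa L$, both sides of \eqref{eq:count} are $\cO(r^2)$. By \eqref{eq:walks}, the difference is therefore at most $C\av{r^2\ind\{r>\kappa L\}}$. For $t\ge1$, integrating the tail bound of Lemma~\ref{lem:tail} shows that this is at most $C(1+L^2/t)e^{-\kappa L/(2\sqrt t)}$. For $t\le1$, use $w_t\le e^4t\,w_1$ again.
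\end{proof}

\section{Long time: comparison of eigenvalues}\label{sec:long}

In this section $L$ is large and $\Omega=L\widehat\Pi$ is the double cover of $L\Pi$. Lattice points, edges and squares are understood as their lifts to the cover; all those we use are far from $L\Sigma$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Omega$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $4$ minus the adjacency matrix of the lifted graph. Near a reflex corner, a lattice edge may join two points of $\Omega$ without lying in $\Omega$. Let $\mu'_1\le\mu'_2\le\cdots$ be the eigenvalues obtained when such edges are restored. The quadratic form of this last matrix is
\[
 \cE(f)=\sum_{\text{all lattice edges }xy}(f(x)-f(y))^2 ,
\]
where $f$ is extended by zero outside $\Omega$.

\begin{lemma}\label{lem:eig}
There is $C$ such that, for large $L$ and with $\varepsilon=C/L$:
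\begin{enumerate}
\item if $\lambda_k\le1/L$, then $\mu_k$ exists and $\mu_k\le(1+\varepsilon)\lambda_k$;
\item if $\mu'_k\le1/L$, then $\lambda_k\le(1+\varepsilon)\mu_k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega^+$ and $\Omega^-$ be the lifts of
\[
 \{y:\dist(y,L\Pi)<2\}\quad\text{and}\quad\{y:\dist(y,\R^2\setminus L\Pi)>2\},
\]
and let $\lambda_k^\pm$ be their Dirichlet eigenvalues.

\emph{Moving the boundary.} Two sides meeting at a corner never have opposite inward normals. So a partition of unity gives a smooth compactly supported vector field $V$, vanishing near $\Sigma$, with $V\cdot\nu_e\ge5$ on each closed side $e$ of $\Pi$. For large $L$, the map $\Phi(y)=y+V(y/L)$ is a diffeomorphism with derivative $I+\cO(1/L)$. It lifts to the cover, being isotopic to the identity through maps which fix $L\Sigma$.

We claim that $\Phi(\Omega^+)\subset\Omega^-$; it suffices to check this in the plane. Let $|y-x|<2$ with $x\in L\Pi$. Any point within distance $2$ of $\Phi(y)$ has the form $x+\eta$ with $|\eta-V(y/L)|<4$. Suppose that the segment from $x$ to $x+\eta$ meets $\partial(L\Pi)$, and let $z$ be the first such point. Since $|z-y|=\cO(1)$, we have $\eta\cdot\nu_e\ge1-\cO(1/L)>0$ for each side $e$ through $z$. But the segment arrives at $z$ from inside, which requires $\eta\cdot\nu_e<0$ for at least one of these sides. This contradiction proves the claim.

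Composition with $\Phi^{-1}$ thus maps $H^1_0(\Omega^+)$ into $H^1_0(\Omega^-)$, and changes Rayleigh quotients by a factor $1+\cO(1/L)$. By min-max,
\begin{equation}\label{eq:move}
 \lambda_k^+\le\lambda_k\le\lambda_k^-\le(1+C/L)\lambda_k^+\qquad\text{for all }k.
\end{equation}

\emph{Averaging.} For $u\in H^1_0(\Omega^-)$, let $f(x)$ be the mean of $u$ over the unit square centred at the lattice point $x$. If $f(x)\ne0$, the four edges at $x$ lie in $\Omega$. So the quadratic form of the original graph takes the value $\cE(f)$ on $f$.

The increment of $f$ along an edge in direction $i$ is an average of $\partial_iu$ over the translates of the square along that edge. Cauchy--Schwarz and summation over edges give the first inequality below, and the Poincar\'e inequality on each square gives the second:
\[
 \cE(f)\le\|\nabla u\|^2,\qquad \|f\|^2\ge\|u\|^2-\pi^{-2}\|\nabla u\|^2 .
\]
If $\lambda_k^-<1$, the map $u\mapsto f$ is therefore injective on the span of the first $k$ eigenfunctions of $\Omega^-$. Min-max gives $\mu_k\le\lambda_k^-/(1-\lambda_k^-)$. Together with \eqref{eq:move}, this proves the first assertion.

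\emph{Interpolation.} Given $f$ on the lattice points of $\Omega$, extend it by zero. Cut all lattice squares along parallel diagonals, and let $u\in H^1_0(\Omega^+)$ be the piecewise linear interpolant of $f$. On a triangle with vertex values $f_0,f_1,f_2$, where $f_0$ is at the right angle,
\[
 \int|\nabla u|^2=\tfrac12\sum_{j=1,2}(f_j-f_0)^2,\qquad
 \int u^2=\tfrac16\sum_jf_j^2-\tfrac1{24}\sum_{i<j}(f_i-f_j)^2 .
\]
The last sum is at most $6\int|\nabla u|^2$. Each edge is a leg of two triangles and each vertex belongs to six, so
\[
 \|\nabla u\|^2=\cE(f),\qquad\|u\|^2\ge\|f\|^2-\tfrac14\cE(f).
\]
As before, $\lambda_k^+\le\mu_k'/(1-\mu_k')$ if $\mu'_k<1$. Together with \eqref{eq:move}, this proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:long}
The trace $\Theta(s)$ is finite for $s>0$. For large $L$ and all $t\ge L^{3/2}$,
\[
 |\wt\Theta_L(t)-\Theta(t/L^2)|\le CL/t .
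\]
\end{lemma}

\begin{proof}
Splitting functions into even and odd parts shows that a heat trace on the cover is the sum of the traces for $\emptyset$ and for $\Sigma$. This holds both on the lattice and in the continuum. It is therefore enough to prove the lemma for the traces on the cover. The case $\Sigma=\emptyset$ then follows by halving, and the general case by subtraction.

Let $\widehat\Theta$ be the heat trace of $\widehat\Pi$ and put $s=t/L^2$, so that $\widehat\Theta(s)=\sum_ke^{-t\lambda_k}$. By \eqref{eq:walks} and \eqref{eq:fourier},
\[
 \sum_ke^{-t\mu_k}\le2N_L\av1\le C/s .
\]
Let $L\to\infty$ with $s$ fixed. The first part of Lemma~\ref{lem:eig} and Fatou's lemma give $\widehat\Theta(s)\le C/s$ for all $s>0$. Consequently
\begin{equation}\label{eq:weyl}
 |s\widehat\Theta'(s)|\le\widehat\Theta(s/2)\le C/s .
\end{equation}

An untwisted discrete heat trace counts closed walks with positive weights, so restoring edges can only increase it. Separating the eigenvalues larger than $1/L$ and applying Lemma~\ref{lem:eig} to the others, we get
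\[
\begin{split}
 \widehat\Theta\big((1+\varepsilon)s\big)-e^{-t/(2L)}\widehat\Theta(s/2)
 &\le\sum_ke^{-t\mu_k}\le\sum_ke^{-t\mu_k'}\\
 &\le\widehat\Theta\big(s/(1+\varepsilon)\big)+2N_Le^{-t/L}.
\end{split}
\]
By \eqref{eq:weyl}, the two leading terms differ from $\widehat\Theta(s)$ by at most $C\varepsilon/s\le CL/t$. The two remainders are at most $CL^2e^{-t/(2L)}\le CL^2(L/t)^5$, which is at most $CL/t$ because $t\ge L^{3/2}$.
\end{proof}

\section{Matching the two regimes}\label{sec:match}

We first obtain the continuum expansion as a limit of the discrete one.

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Consider the quadratic polynomials $A_n(y)=P_{n^2}(ny)$. For fixed $y>0$, apply Lemmas~\ref{lem:short} and~\ref{lem:long} with $t=n^2$ and $L=\lceil ny\rceil$. Since $\Theta$ is continuous,
\[
 \limsup_{n\to\infty}\big|A_n(\lceil ny\rceil/n)-\Theta(y^{-2})\big|\le Ce^{-cy}.
\]
The cases $y=1,2,3$ show that the coefficients of $A_n$ are bounded. Any subsequential limit $A$ then satisfies the required estimate. As $A_n$ does not involve $\Sigma$, the same $A$ serves for every $\Sigma$.
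\end{proof}

Now compare the errors in the discrete and continuum polynomial approximations:
\begin{equation}\label{eq:Z}
 Z_L(t):=\big[\wt\Theta_L(t)-P_t(L)\big]-\big[\Theta(t/L^2)-A(L/\sqrt t)\big].
\end{equation}

\begin{lemma}\label{lem:match}
As $L\to\infty$, \ $\displaystyle\int_0^\infty|Z_L(t)|\frac{\dd t}{t}=\cO\Big(\frac{(\log L)^2}{L}\Big)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cont} and~\ref{lem:short}, the interval $(0,1]$ contributes $\cO(e^{-cL})$, and there is $c_0>0$ such that
\begin{equation}\label{eq:Zshort}
 |Z_L(t)|\le Ce^{-c_0L/\sqrt t}\qquad(t\ge1,\ L\ge1).
\end{equation}
Put $T=(c_0L/\log L)^2$. On $[1,T]$ the bound \eqref{eq:Zshort} is at most $C/L$, so this interval contributes $\cO(L^{-1}\log L)$.

Fix $t\ge T$ and let $m=\lceil c_0^{-1}\sqrt t\log t\rceil$. For large $L$ we have $L\le m$ and $(3m)^{3/2}\le t$. Introduce the quadratic polynomial $Q(y)=P_t(y)-A(y/\sqrt t)$. For every positive integer $\ell$,
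\[
 Z_\ell(t)+Q(\ell)=\wt\Theta_\ell(t)-\Theta(t/\ell^2).
\]
So Lemma~\ref{lem:long} gives
\begin{equation}\label{eq:ZQ}
 |Z_\ell(t)+Q(\ell)|\le Cm/t\qquad(L\le\ell\le3m).
\end{equation}
At the three points $\ell=m,2m,3m$, \eqref{eq:Zshort} gives $|Z_\ell(t)|\le C/t$, and hence $|Q(\ell)|\le Cm/t$. By Lagrange interpolation, $|Q|\le Cm/t$ on all of $[0,3m]$. Now \eqref{eq:ZQ} at $\ell=L$ yields
\[
 |Z_L(t)|\le Cm/t\le Ct^{-1/2}\log t .
\]
The interval $[T,\infty)$ therefore contributes $\cO(T^{-1/2}\log T)=\cO(L^{-1}(\log L)^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

For a wedge $W$ of angle $\theta$, let
\[
 \psi_W(t)=a(\theta)(1-e^{-t})-\av{q_W}.
\]
Combining \eqref{eq:a2}, \eqref{eq:F}, \eqref{eq:P} and \eqref{eq:Z}, the integrand in \eqref{eq:frullani} is
\begin{equation}\label{eq:split}
\begin{split}
 N_Le^{-t}-\wt\Theta_L(t)={}&N_L\big(e^{-t}-\av1\big)+L\sum_e|e|\av{h_e}+\sum_v\psi_{W_v}(t)\\
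 &-a_2\big(e^{-t/L^2}-e^{-t}\big)-F(t/L^2)-Z_L(t).
\end{split}
\end{equation}
We integrate against $\dd t/t$. By Frullani's integral, \eqref{eq:a2}, \eqref{eq:alpha4} and Lemma~\ref{lem:match}, the second line gives
\[
 \alpha_3(\Pi)\log L+\alpha_4(\Pi,\Sigma)+\cO\big(L^{-1}(\log L)^2\big).
\]
The first two terms give the bulk and side terms of \eqref{eq:main}, with
\begin{align}
 \alpha_0&:=\int_0^\infty\big(e^{-t}-\av1\big)\frac{\dd t}t=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\log\phi(\xi)\dd\xi=\frac{4G}\pi,\\
 \alpha_1(e)&:=\int_0^\infty\av{h_e}\frac{\dd t}t=\sum_{|\gamma|\ge1}\frac{h_e(\gamma)}{|\gamma|\,4^{|\gamma|}} .
\end{align}
These integrals converge absolutely, by \eqref{eq:fourier} and \eqref{eq:h}. The symmetry $\gamma\mapsto-\gamma$ shows that $\alpha_1(e)$ is unchanged when $\nu_e$ is reversed, so it depends only on the slope of $e$.

Every other term of \eqref{eq:split} is absolutely integrable, and hence so is $\sum_v\psi_{W_v}$. We have thus proved \eqref{eq:main}, for every $\Pi$, with
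\begin{equation}\label{eq:corners}
 \int_0^\infty\sum_v\psi_{W_v}(t)\frac{\dd t}{t}
\end{equation}
in place of $\sum_v\alpha_2(v)$.

It remains to distribute \eqref{eq:corners} among the corners. Let $\mathcal F$ be the vector space spanned by the countably many functions $\psi_W$, as $W$ ranges over all wedges. Let $\mathcal F_0\subset\mathcal F$ be the subspace of functions integrable against $\dd t/t$. By completing a basis, extend the integral from $\mathcal F_0$ to a linear functional $\Lambda$ on $\mathcal F$, and define
\[
 \alpha_2(v):=\Lambda(\psi_{W_v}).
\]
The choice of $\Lambda$ involves neither $\Pi$ nor $\Sigma$. By Lemma~\ref{lem:count}, $\psi_W$ depends only on $W$ up to isometries of $\Z^2$, so $\alpha_2$ has the required dependence. For every $\Pi$ we have shown that $\sum_v\psi_{W_v}\in\mathcal F_0$. By linearity, $\sum_v\alpha_2(v)$ equals \eqref{eq:corners}, and the proof is complete. \qed

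\end{document}
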